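\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=cyan}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\e}{\hfill{\tiny $\blacksquare$}}
\newcommand{\dash}{\text{-}}

\title{{\bf A Short Proof of the Optimal $\chi$-Bound for\\ ($P_6$, diamond)-Free Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is ($P_6$, diamond)-free if none of its induced subgraphs is a six-vertex path or $K_4$ minus an edge.
Cameron, Huang and Merkel proved that the chromatic number $\chi(G)$ and the clique number $\omega(G)$ of such a graph satisfy $\chi(G)\le\omega(G)+3$.
We give a short, self-contained proof that needs neither the Strong Perfect Graph Theorem nor a computer.
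It rests on two facts. If $\omega(G)\ge 4$, then one stable set meets every maximum clique.
If $\omega(G)=3$, then, after trivial reductions, the neighbourhood of one vertex meets every triangle.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. A graph is \emph{$(H_1,H_2)$-free} if neither $H_1$ nor $H_2$ occurs in it as an induced subgraph.
We write $P_t$, $C_t$ and $K_t$ for the $t$-vertex path, cycle and complete graph. A \emph{triangle} is a clique of size three, and the \emph{diamond} is $K_4$ with one edge deleted.
The chromatic number and the clique number of $G$ are written $\chi(G)$ and $\omega(G)$.

Following Gy\'arf\'as \cite{Gy87}, a class of graphs closed under induced subgraphs is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$.
Gy\'arf\'as showed that $P_t$-free graphs form such a class, and Gravier, Ho\`ang and Maffray \cite{GHM03} lowered his bound to $(t-2)^{\omega-1}$ for $t\ge4$.
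Much smaller bounds hold once the diamond is excluded as well. For instance, ($P_5$, diamond)-free graphs satisfy $\chi\le\omega+1$ (see \cite{KM16}).
For ($P_6$, diamond)-free graphs, Karthick and Mishra \cite{KM18} obtained $\chi\le 2\omega+5$, and $\chi\le 6$ when $\omega\le3$.
Cameron, Huang and Merkel \cite{CHM21} then proved $\chi\le\omega+3$. The constant cannot be lowered, because the complement of the Schl\"afli graph belongs to the class and has $\omega=3$ and $\chi=6$ \cite{KM18}.

The proof in \cite{CHM21} obtains an induced $C_5$ from the Strong Perfect Graph Theorem \cite{CRST06}, establishes 21 properties of the vertices around it, and colours the graph case by case.
One step is a computer search, combined with a characterization of the 3-colourable $(P_6,K_3)$-free graphs.
The case $\omega\le3$ is taken from \cite{KM18}, where it needs the Strong Perfect Graph Theorem and two further case analyses.
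Two stronger theorems have appeared since, both with long proofs.
Goedgebeur, Huang, Ju and Merkel \cite{GHJM23} extended the analysis around a $C_5$ to get $\chi\le\max\{6,\omega\}$, and Lan and Wang \cite{LW26} showed that $\chi\le\omega+3$ holds even for ($P_7$, diamond)-free graphs.

\subsection*{Our Contributions}

We prove the theorem of \cite{CHM21} from first principles, for every value of the clique number (\autoref{thm:main}).
Rather than colouring the graph around a $C_5$, we delete a set that lowers the clique number.
When $\omega\ge4$, this set is stable (\autoref{thm:stable}), so it costs one colour.
When $\omega=3$, it is the neighbourhood of a vertex (\autoref{thm:vertex}), so it costs two colours, and what remains is triangle-free and costs four.

Several ingredients have appeared before.
The exchange step that opens the proof of \autoref{thm:stable} is used by Lan and Wang \cite[Section~2.4]{LW26}.
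They find a stable set meeting all maximum cliques of a ($P_7$, diamond)-free graph when $\omega\ge5$, and under an additional hypothesis when $\omega=4$.
For $P_6$ the argument can be finished much more quickly, and it covers $\omega=4$ outright.
The partition around a triangle in \autoref{sec:triangle} was used by Karthick and Mishra \cite{KM18} for a smaller class, and they noted that a dominating triangle yields a 6-colouring.
\autoref{lem:trianglefree} is a case of the bound in \cite{GHM03}, and we include the usual proof by Gy\'arf\'as's path argument.
The main new step is \autoref{thm:vertex}, which we have not seen elsewhere.

\autoref{sec:pre} contains notation and two standard lemmas, and \autoref{sec:triangle} gives four properties of the vertices around a triangle.
The bound is proved in \autoref{sec:main}, and \autoref{sec:conclude} closes with some remarks.

\section{Preliminaries}\label{sec:pre}

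Let $G=(V,E)$ be a graph. The set of neighbours of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. The subgraph induced by $X\subseteq V$ is $G[X]$.
A set \emph{meets} another if they have a common vertex, and \emph{misses} it otherwise.
A vertex \emph{distinguishes} two other vertices if exactly one of them is its neighbour.
We write $x_1\dash x_2\dash\cdots\dash x_t$ for the path with these vertices in this order.

\begin{lemma}\label{lem:one}
If $K$ is a maximal clique of a diamond-free graph, then every vertex outside $K$ has at most one neighbour in $K$.
\end{lemma}

\begin{proof}
By maximality, a vertex $x\notin K$ has a non-neighbour $c\in K$. If it had two neighbours $a,b\in K$, then $\{x,a,b,c\}$ would induce a diamond.
\end{proof}

\begin{lemma}[\cite{GHM03}]\label{lem:trianglefree}
Every $(P_6,K_3)$-free graph is $4$-colourable.
\end{lemma}

\begin{proof}
We show by induction on $k\ge0$ that if $H$ is connected and triangle-free, and no induced $P_{k+2}$ starts at $v\in V(H)$, then $H-v$ has a $k$-colouring in which $N(v)$ is monochromatic.
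If $k=0$, then $H-v$ has no vertices. Let $k\ge1$. For each component $C$ of $H-N[v]$, choose $u\in N(v)$ with a neighbour in $C$.
No induced $P_{k+1}$ of $H[V(C)\cup\{u\}]$ starts at $u$, since $v$ would extend it. Hence $C$ can be coloured with $1,\ldots,k-1$. Give colour $k$ to the stable set $N(v)$.

The lemma follows by taking $k=4$ in each component and giving $v$ a colour not used on $N(v)$.
\end{proof}

\section{Structure Around a Triangle}\label{sec:triangle}

Throughout this section, $G=(V,E)$ is a 2-connected ($P_6$, diamond)-free graph with $\omega(G)=3$ and minimum degree at least 4.
Every triangle is a maximal clique, so \autoref{lem:one} applies to it. In particular, two adjacent vertices have at most one common neighbour.
Let $Q=\{v_1,v_2,v_3\}$ be an arbitrary triangle, and put
\[
A_i=N(v_i)\setminus Q,\qquad A=A_1\cup A_2\cup A_3,\qquad Z=V\setminus(Q\cup A).
\]
The sets $Q,A_1,A_2,A_3,Z$ partition $V$, and each $A_i$ has at least two vertices.
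Below, $i,j,k$ denote $1,2,3$ in any order.

\begin{enumerate}[label=(\arabic*)]

\item There is no induced path $a\dash b\dash c\dash d$ with $a\in A_i$ and $b,c,d\in A_j\cup Z$.\label{item:path}

Otherwise $v_k\dash v_i\dash a\dash b\dash c\dash d$ is an induced $P_6$. \e

\item Let $z,z'\in Z$ be adjacent. If some vertex of $A$ distinguishes $z$ and $z'$, then every vertex of $A$ is adjacent to $z$ or $z'$.\label{item:edge}

Let $a\in A_i$ be adjacent to $z$ but not to $z'$, and suppose that $b\in A_j$ is adjacent to neither.
If $ab\in E$, then $b\dash a\dash z\dash z'$ contradicts \ref{item:path}. If $ab\notin E$, then $b\dash v_j\dash v_i\dash a\dash z\dash z'$ is an induced $P_6$.
So every vertex of $A\setminus A_i$ is adjacent to $z$ or $z'$.
At most one of them is adjacent to both, so some vertex of $A_j$ distinguishes $z$ and $z'$. Using that vertex in place of $a$ gives the conclusion for $A_i$. \e

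\item No triangle has two vertices in $Z$.\label{item:triangle}

Suppose that $T=\{t,z,z'\}$ is a triangle with $z,z'\in Z$. Then $t\notin Q$, and we may assume that $t\in A_1\cup Z$.
Take a shortest path from $Q$ to $\{z,z'\}$ in the connected graph $G-t$, say $v_i\dash u_1\dash\cdots\dash u_m\dash z$, where $m\ge1$.
Since $u_1$ has only one neighbour in $Q$ and $u_m$ has only one in $T$, the path $v_j\dash v_i\dash u_1\dash\cdots\dash u_m\dash z\dash z'$ is induced.
Hence $m=1$, and $u_1\in A$ distinguishes $z$ and $z'$. By \ref{item:edge}, every vertex of $A$ is adjacent to $z$ or $z'$.

Now choose $a_1\in A_1\setminus\{t\}$ and $a_2\in A_2$. Both lie outside $T$ and have a neighbour in $T$, whereas $v_2$ and $v_3$ lie outside $T$ and have none.
As $a_2$ distinguishes $v_2$ and $v_3$, we can apply \ref{item:edge} with $T$ in place of $Q$. It shows that $a_1$ is adjacent to $v_2$ or $v_3$, a contradiction. \e

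\item Let $z,z'\in Z$, $a\in A_i$ and $b\in A_j$. If $az,bz'\in E$ and $az'\notin E$, then $ab\in E$.\label{item:cross}

Suppose that $ab\notin E$. By \ref{item:triangle}, $z$ is adjacent to at most one of $b$ and $z'$.
If it is adjacent to one of them, then $a\dash z\dash b\dash z'$ or $a\dash z\dash z'\dash b$ contradicts \ref{item:path}.
If it is adjacent to neither, then $z\dash a\dash v_i\dash v_j\dash b\dash z'$ is an induced $P_6$. \e

\end{enumerate}

\section{The Optimal $\chi$-Bound}\label{sec:main}

We first derive the bound from two theorems on meeting all maximum cliques, and then prove those theorems.

\begin{theorem}[\cite{CHM21}]\label{thm:main}
Every ($P_6$, diamond)-free graph $G$ satisfies $\chi(G)\le\omega(G)+3$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $1\le\omega(G)\le2$, then \autoref{lem:trianglefree} applies.
If $\omega(G)\ge4$, then \autoref{thm:stable} below gives a stable set $S$ with $\omega(G-S)=\omega(G)-1$, and so $\chi(G)\le\chi(G-S)+1\le\omega(G)+3$.

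Let $\omega(G)=3$. By induction, every proper induced subgraph of $G$ is 6-colourable.
If $G$ is not 2-connected, we combine 6-colourings of its blocks. If some vertex has degree at most 3, we colour it last.
Otherwise, \autoref{thm:vertex} below gives a vertex $v$ such that $G-N(v)$ is triangle-free, and hence 4-colourable by \autoref{lem:trianglefree}.
The graph $G[N(v)]$ has maximum degree at most 1 by \autoref{lem:one}, so it is 2-colourable. Thus $\chi(G)\le6$.
\end{proof}

\begin{theorem}\label{thm:stable}
Every ($P_6$, diamond)-free graph $G$ with $\omega(G)\ge4$ has a stable set that meets all maximum cliques.
\end{theorem}

\begin{theorem}\label{thm:vertex}
Let $G$ be a $2$-connected ($P_6$, diamond)-free graph with $\omega(G)=3$ and minimum degree at least $4$. Then $G$ has a vertex whose neighbourhood meets all triangles.
\end{theorem}

\begin{proof}[Proof of \autoref{thm:stable}]
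Choose a stable set $S$ meeting as many maximum cliques as possible, and suppose that it misses a maximum clique $K$. Fix distinct $u,v\in K$.
The stable set $(S\setminus N(u))\cup\{u\}$ meets $K$, so it misses some maximum clique $L$ that $S$ meets.
Thus $u\notin L$, and $L$ contains a neighbour $s\in S$ of $u$.
In the same way, there is a maximum clique $M$ such that $v\notin M$ and $M$ contains a neighbour $t\in S$ of $v$.
By \autoref{lem:one} applied to $K$, and since $S$ is stable, $s\dash u\dash v\dash t$ is an induced path.
It follows that $u,v,t\notin L$ and $s,u,v\notin M$.
By \autoref{lem:one}, $s$ is the only neighbour of $u$ in $L$, and $t$ is the only neighbour of $v$ in $M$. Let
\[
X=L\setminus\bigl(\{s\}\cup N(v)\cup N(t)\bigr),\qquad
Y=M\setminus\bigl(\{t\}\cup N(u)\cup N(s)\bigr).
\]
\autoref{lem:one} gives $|X|,|Y|\ge\omega(G)-3\ge1$.
Also, $X$ misses $M$ because $M\subseteq N[t]$, and $Y$ misses $L$ because $L\subseteq N[s]$.
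Every $x\in X$ is adjacent to every $y\in Y$, for otherwise $x\dash s\dash u\dash v\dash t\dash y$ is an induced $P_6$.
So, by \autoref{lem:one} again, $X=\{x\}$ and $Y=\{y\}$ for two adjacent vertices $x$ and $y$.

The set $L\setminus\{s,x\}$ has at least two vertices, each adjacent to $v$ or $t$, and at most one of them is adjacent to $v$.
Hence some $x'\in L\setminus\{s,x\}$ is adjacent to $t$ and not to $v$.
Similarly, some $y'\in M\setminus\{t,y\}$ is adjacent to $u$.
We have $x'\notin M$, since the only neighbour of $x$ in $M$ is $y$, and $y\notin L$.
Thus $v,u,x,x'$ all lie outside $M$, and their unique neighbours in $M$ are $t,y',y,t$, respectively.
As there are no edges between $\{u,v\}$ and $\{x,x'\}$, the path $v\dash u\dash y'\dash y\dash x\dash x'$ is an induced $P_6$, a contradiction.
\end{proof}

\begin{proof}[Proof of \autoref{thm:vertex}]
Take a triangle $Q=\{v_1,v_2,v_3\}$ and use the notation of \autoref{sec:triangle}.
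We show that $v_1$ or $v_2$ has the required property.
Suppose instead that a triangle $T$ misses $N(v_1)$ and a triangle $T'$ misses $N(v_2)$.
Then $T\subseteq A_2\cup A_3\cup Z$, and $T$ has at most one vertex in each of these three sets, by \autoref{lem:one} and \ref{item:triangle}.
The same reasoning applies to $T'$, so
\[
T=\{z,a_2,a_3\},\qquad T'=\{z',b_1,b_3\},
\]
where $z,z'\in Z$, $b_1\in A_1$, $a_2\in A_2$ and $a_3,b_3\in A_3$. Note that $b_1\notin T$ and $a_2\notin T'$.

Suppose that $z=z'$. Then $z$ is the only neighbour of $b_1$ in $T$. Hence $b_3\notin T$, and $z$ is also the only neighbour of $b_3$ in $T$.
But now $a_3\dash a_2\dash v_2\dash v_1\dash b_1\dash b_3$ is an induced $P_6$.

So $z\ne z'$. If $a_2z'\notin E$, then $a_2$ is adjacent to both $b_1$ and $b_3$ by \ref{item:cross}, contrary to \autoref{lem:one}.
Hence $a_2z'\in E$ and, by symmetry, $b_1z\in E$.
Since $z'\notin T$ is adjacent to $a_2$, it is not adjacent to $a_3$, and so $a_3b_1\in E$ by \ref{item:cross}.
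Thus $b_1$ has two neighbours $z$ and $a_3$ in $T$, contrary to \autoref{lem:one}.
\end{proof}

\section{Conclusion}\label{sec:conclude}

The proof explains the constant in $\omega+3$: triangle-free graphs take four colours, passing to clique number 3 takes two more, and every later step takes one.
The exceptional step cannot be avoided. If \autoref{thm:stable} held for $\omega=3$, then \autoref{lem:trianglefree} would give a 5-colouring of the complement of the Schl\"afli graph.

Our argument does not recover the sharper bound $\max\{6,\omega\}$ of \cite{GHJM23}.
By \autoref{thm:stable}, that bound reduces to the statement that ($P_6$, diamond, $K_7$)-free graphs are 6-colourable.
It would be interesting to have an equally short proof of this statement.

\end{document}
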